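# A short proof of the existence of separately global solutions in large-strain damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli, Kružík and Pelech proved that a large-strain gradient damage model has separately global solutions. We give a short proof based on one static fact: the whole set of stable states is compact. The proof needs no regularization, no Gronwall estimate and no a priori control of the power. In an appendix, two examples show that two assumptions used in the original proof, but missing from the wording of the original theorem, cannot be dropped.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ have positive area. Let $p>3$, $\alpha>3$ and $s\ge 3p/(p-3)$. The states are the pairs $q=(y,z)\in Q=\mathcal Y\times Z$, where
$$\mathcal Y=\Big\{y\in W^{2,p}(\Omega;\mathbb R^3):\ \det\nabla y>0\text{ a.e.},\ \tfrac1{\det\nabla y}\in L^s,\ \int_\Omega\det\nabla y\le|y(\Omega)|\Big\},$$
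$$Z=\{z\in W^{1,\alpha}(\Omega):0\le z\le1\}.$$
A set of states is *bounded* if $\|y\|_{2,p}+\|1/\det\nabla y\|_s+\|z\|_{1,\alpha}$ is bounded on it. We write $q_n\rightharpoonup q$ and $q_n\to q$ for weak and strong convergence in $W^{2,p}\times W^{1,\alpha}$ of a sequence that is bounded in this sense.

For $t\in[0,T]$ the energy is
$$E(t,q)=H(q)-\ell(t,q),\qquad H(q)=\int_\Omega\gamma(z)W(\nabla y,\nabla^2y)+\phi\big((\nabla y)^{-\top}\nabla z\big)\,dx.$$

**(H1)** The function $\gamma$ is continuous and positive. The function $\phi$ is strictly convex. The density $W(F,G)$ is continuous for $\det F>0$ and convex in $G$. Moreover,
$$c|\xi|^\alpha-C\le\phi(\xi)\le C(|\xi|^\alpha+1),$$
$$c\big(|F|^p+(\det F)^{-s}+|G|^p\big)\le W(F,G)\le C\big(|F|^p+(\det F)^{-s}+|G|^p+1\big).$$

**(H2)** The loading $\ell$ and its derivative $\partial_t\ell$ are continuous along $t_n\to t$, $q_n\to q$. The functional $-\ell$ is lower semicontinuous along $t_n\to t$, $q_n\rightharpoonup q$. For some nonnegative $\tilde p<p$, $\tilde s<s$, $\tilde\alpha<\alpha$,
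$$-\ell(t,q)\ge c\Big(\Big|\int_{\Gamma_D}y\Big|-\|\nabla y\|_p^{\tilde p}-\|\nabla^2y\|_p^{\tilde p}-\big\|\tfrac1{\det\nabla y}\big\|_s^{\tilde s}-\|(\nabla y)^{-\top}\nabla z\|_\alpha^{\tilde\alpha}\Big)-C.$$

**(H3)** The functional $R_0:L^1(\Omega)\to[0,\infty)$ is convex, positively 1-homogeneous and lower semicontinuous, with $R_0\ge c\|\cdot\|_1$. The dissipation potential $R$ is either $R_0$ or its unidirectional version, which equals $R_0(v)$ for $v\le0$ and $+\infty$ otherwise.

**(H4)** Either $W(F,\cdot)$ is strictly convex for every $F$, or $\partial_t\ell$ is continuous along $t_n\to t$, $q_n\rightharpoonup q$.

A finite, convex, lower semicontinuous function on a Banach space is continuous. So $R_0$ is continuous and $R_0\le C\|\cdot\|_1$. Let $\operatorname{Diss}(z;[a,b])$ be the supremum of $\sum_jR(z(t_j)-z(t_{j-1}))$ over all partitions of $[a,b]$.

**Theorem.** *Assume (H1)–(H4), and let $z_0\in Z$. There is a bounded map $q=(y,z):[0,T]\to Q$ with $z(0)=z_0$ and $z\in BV([0,T];L^1)$ with the following properties. Every $y(t)$ is injective on $\Omega$, the function $t\mapsto\partial_tE(t,q(t))$ is bounded and measurable, and*
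$$E(t,q(t))\le E(t,\tilde y,z(t))\qquad(0\le t\le T,\ \tilde y\in\mathcal Y),\tag{1}$$
$$E(t,q(t))\le E(t,y(t),\tilde z)+R(\tilde z-z(t))\qquad(0<t\le T,\ \tilde z\in Z),\tag{2}$$
$$E(b,q(b))+\operatorname{Diss}(z;[a,b])\le E(a,q(a))+\int_a^b\partial_tE(t,q(t))\,dt\qquad(0\le a<b\le T).\tag{3}$$

A *separately global solution* [1, Definition 1] need only have integrable power and satisfy (1)–(3) at times outside a null set.

### Relation to the original statement

This is Theorem 2.4 of [1], under the assumptions used there. Numbering and wording refer to the arXiv version. Hypothesis (H1), and the continuity and coercivity in (H2), are taken from that statement. Three points need comment.

*Semicontinuity of the loading.* Here [1] refers to the hypotheses of its Lemmas 3.7 and 3.9, which are written along the discrete solutions. Read as conditions on the data, they say that for $t_n\to t$, $(y_n,z_n)\rightharpoonup(y,z)$ and $\tilde z_n\to z$,
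$$\liminf\,[\ell(t_n,y_n,\tilde z_n)-\ell(t_n,y_n,z_n)]\ge0,\tag{L1}$$
$$\liminf\,[\ell(t_n,y,z_n)-\ell(t_n,y_n,z_n)]\ge0.\tag{L2}$$
These imply the semicontinuity in (H2): apply (L1) with $\tilde z_n=z$, and then (L2) to $(y_n,z)$. Those lemmas also assume the power control
$$|\partial_tE|\le\lambda(t)(E+C),\qquad\lambda\in L^1(0,T).\tag{P}$$
In [1], (L1) is required only for almost every $t$. This still gives (H2), because (P) makes $\ell$ equicontinuous in time on energy sublevels.

*Dissipation.* Finiteness of $R$ is a standing assumption of [1, §2.6], and the unidirectional case is its Remark 3.3. We cover both. The wording of Theorem 2.4 allows any lower semicontinuous potential with values in $[0,\infty]$. Example B shows that existence fails in that generality.

*Strict convexity.* Theorem 2.4 says only that $W(F,\cdot)$ is convex. Its proof uses Lemma 2.3 of [1], which requires strict convexity. Example A shows that existence fails if (H4) is omitted.

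### Previous work and what is new

Roubíček [2] treated separately convex energies at small strain. The only proof of the large-strain theorem that I know is the one in [1]. It takes eleven lemmas and uses a regularized alternating scheme, Lipschitz truncation, a decomposition lemma and two families of interpolants.

A second route is the theory of energetic solutions [3–7], since global stability is well known to imply (1) and (2). Its standard existence theorem [7, Theorem 2.1.6] assumes (P) and a stable initial state. Its proof includes a Gronwall estimate and a lower energy estimate, and its compatibility conditions would still have to be checked for this model.

The simplification here is that, because $0\le z\le1$, one fixed competitor bounds *all* stable states. They form a compact set on which the power is continuous, independently of any evolution. This removes the technical devices of both routes, and it removes assumption (P). It also gives (1) at every time.

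The ingredients are classical:

- Incremental minimization and compact stable sets appear in [3, 4, 8].
- Selecting the limit by the upper limit of the power comes from [5, 6].
- The competitor (5) comes from [9].
- Lemma 1 reproves facts due to Healey–Krömer [10], Ciarlet–Nečas [11] and Visintin [12].

Besides basic measure theory and Sobolev space theory, we use two textbook results.

**Lower semicontinuity** [13]. Let $A\subset\mathbb R^d$ be compact. Let $h:A\times\mathbb R^N\to[0,\infty)$ be continuous, and convex in its second variable. If $u_n\to u$ uniformly with values in $A$ and $v_n\rightharpoonup v$ in $L^1$, then $\int h(u,v)\le\liminf\int h(u_n,v_n)$.

**Helly's theorem** (see [4]). A sequence of maps from $[0,T]$ to a compact metric space, with uniformly bounded variation, has a pointwise convergent subsequence.

Sections 2 and 3 contain the complete proof.

## 2. Two static lemmas

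**Lemma 1.**

(a) *On a bounded set of states, $\det\nabla y\ge c>0$ in $\overline\Omega$. Every $y\in\mathcal Y$ is injective on $\Omega$.*

(b) *$E$ is bounded below. If $\sup_nE(t_n,q_n)<\infty$, then $(q_n)$ is bounded, and a subsequence satisfies $q_n\rightharpoonup q\in Q$.*

(c) *$H$ is lower semicontinuous along $q_n\rightharpoonup q$ and continuous along $q_n\to q$.*

(d) *If $W(F,\cdot)$ is strictly convex, then $q_n\rightharpoonup q$ and $H(q_n)\to H(q)$ imply $q_n\to q$.*

*Proof.* (a) Put $\nu=1-3/p$. The functions $J=\det\nabla y\ge0$ are uniformly bounded in $C^{0,\nu}(\overline\Omega)$. The cone property of $\Omega$ gives, for every $x\in\Omega$ and with uniform constants,
$$C\ge\int_\Omega J^{-s}\ge c\int_0^{\rho_0}\frac{\rho^2\,d\rho}{(J(x)+C\rho^\nu)^s}.$$
Since $\nu s\ge3$, the last integral tends to infinity as $J(x)\downarrow0$. This gives the lower bound.

Hence $y$ is a local $C^1$ diffeomorphism, so the set of points with at least two preimages in $\Omega$ is open. By the area formula and $\int_\Omega J\le|y(\Omega)|$, this set is null. It is therefore empty.

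(b) By (H1), (H2) and Young's inequality,
$$E(t,q)\ge c\Big(\Big|\int_{\Gamma_D}y\Big|+\|\nabla y\|_{1,p}^p+\big\|\tfrac1{\det\nabla y}\big\|_s^s+\|(\nabla y)^{-\top}\nabla z\|_\alpha^\alpha\Big)-C.$$
Poincaré's inequality bounds $y_n$ in $W^{2,p}$, and hence $\nabla y_n$ in $L^\infty$. It follows that $\nabla z_n$ is bounded in $L^\alpha$.

Take a weakly convergent subsequence. Then $y_n\to y$ in $C^1(\overline\Omega)$ and $z_n\to z$ uniformly, so $0\le z\le1$ and, by (a), $\det\nabla y\ge c$. Every neighbourhood of $y(\overline\Omega)$ eventually contains $y_n(\Omega)$, and $y(\partial\Omega)$ is null. Thus
$$\int_\Omega\det\nabla y\le\limsup|y_n(\Omega)|\le|y(\Omega)|.$$

(c) Put $u=(z,\nabla y)$ and $v=(\nabla^2y,\nabla z)$, and write $H(q)=\int h(u,v)$. If $q_n\rightharpoonup q$, then $u_n\to u$ uniformly. By (a), the values lie in a compact set $A\subset[0,1]\times\{\det F>0\}$. For $u\in A$ the integrand is convex in $v=(G,\xi)$. After adding a constant to $\phi$,
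$$c(|G|^p+|\xi|^\alpha)\le h(u,v)\le C(1+|G|^p+|\xi|^\alpha).\tag{4}$$
The two claims follow from the lower semicontinuity theorem and from Vitali's theorem.

(d) Now $h$ is strictly convex in $v$. Put
$$d(u,v,v')=h(u,v)+h(u,v')-2h\big(u,\tfrac{v+v'}2\big)\ge0.$$
Both $\int h(u_n,v)$ and $\int h(u_n,v_n)$ tend to $H(q)$. Lower semicontinuity, applied to $(v+v_n)/2$, gives $\int d(u_n,v,v_n)\to0$. Along a subsequence, $d(u_n,v,v_n)\to0$ almost everywhere.

For a fixed vector $v$ and $\varepsilon>0$, the function $d$ has a positive minimum on $\{u\in A,\ |v'-v|=\varepsilon\}$. By convexity, it is nondecreasing as $v'$ moves along a ray from $v$. Hence $v_n\to v$ almost everywhere.

Scheffé's lemma gives $h(u_n,v_n)\to h(u,v)$ in $L^1$. Then (4) and Vitali's theorem give strong convergence. The argument applies to every subsequence, so $q_n\to q$. ∎

Let $\mathcal S$ be the set of *stable* pairs, that is, of $(t,q)\in[0,T]\times Q$ such that
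$$E(t,q)\le E(t,\tilde q)+R(\tilde z-z)\qquad\text{for all }\tilde q=(\tilde y,\tilde z)\in Q.$$
Taking $\tilde z=z$, or $\tilde y=y$, shows that a stable pair satisfies the inequalities in (1) and (2).

**Lemma 2.** *The stable states form a bounded set. Every sequence $(t_n,q_n)$ in $\mathcal S$ has a subsequence such that*
$$t_n\to t,\qquad q_n\rightharpoonup q,\qquad(t,q)\in\mathcal S,\qquad E(t_n,q_n)\to E(t,q),$$
*and such that $\partial_tE(r_n,q_n)\to\partial_tE(r,q)$ whenever $r_n\to r$. In particular,*
$$M:=\sup\{|\partial_tE(r,q)|:\ r\in[0,T],\ (t,q)\in\mathcal S\}<\infty.$$

*Proof.* Test stability with $(\mathrm{id},0)$. Since $0\le z\le1$, every $(t,q)\in\mathcal S$ satisfies
$$E(t,q)\le E(t,\mathrm{id},0)+R_0(-z)\le C.$$
Lemma 1(b) gives boundedness, and a subsequence with $t_n\to t$ and $q_n\rightharpoonup q$.

Given $\tilde q$ with $R(\tilde z-z)<\infty$, put
$$\tilde z_n=(\tilde z-\|z_n-z\|_\infty)^+\in Z.\tag{5}$$
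Then $\tilde z_n\to\tilde z$ in $W^{1,\alpha}$. Also, $\tilde z\le z$ implies $\tilde z_n\le z_n$. So $R(\tilde z_n-z_n)\to R(\tilde z-z)$ in both cases of (H3). Testing with $(\tilde y,\tilde z_n)$ gives
$$E(t,q)\le\liminf E(t_n,q_n)\le\limsup E(t_n,q_n)\le E(t,\tilde q)+R(\tilde z-z).$$
Thus $(t,q)\in\mathcal S$, and the choice $\tilde q=q$ gives convergence of the energies.

Both $H$ and $-\ell$ are lower semicontinuous, so $H(q_n)\to H(q)$. In the first case of (H4), Lemma 1(d) gives $q_n\to q$, and the powers converge by (H2). In the second case they converge by assumption. ∎

## 3. Proof of the theorem

**Step 1: discrete solutions.** All the minimizers below exist by Lemma 1(b), (c) and the lower semicontinuity of $-\ell$ and $R$. Let $y_0$ minimize $E(0,\cdot,z_0)$, and put $q^{-1}=(y_0,z_0)$. For $n\ge1$ and $t_k=kT/n$, choose successively
$$q^k\in\operatorname*{argmin}_{q\in Q}\big[E(t_k,q)+R(z-z^{k-1})\big],\qquad k=0,\dots,n-1.$$
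The triangle inequality for $R$ gives $(t_k,q^k)\in\mathcal S$. Comparison with $q^{k-1}$ gives
$$E(t_k,q^k)+R(z^k-z^{k-1})\le E(t_k,q^{k-1}).\tag{6}$$

Set $q_n(0)=q^{-1}$ and $q_n=q^k$ on $(t_k,t_{k+1}]$. Put $P_n(t)=\partial_tE(t,q_n(t))$. Use (6) at the nodes and integrate $\partial_tE$ between them. For all $a<b$ this gives
$$E(b,q_n(b))+\operatorname{Diss}(z_n;[a,b])\le E(a,q_n(a))+\int_a^bP_n\,dt.\tag{7}$$

**Step 2: the damage variable.** By Lemma 2, $|P_n|\le M$ on $(0,T]$, and all the $z_n(t)$ lie in one compact subset of $L^1$. Since $E$ is bounded below, (7) bounds the $L^1$-variations of the $z_n$. By Helly's theorem, we may pass to a subsequence such that $z_n(t)\to z(t)$ in $L^1$ for every $t$. Then $z\in BV([0,T];L^1)$ and $z(0)=z_0$.

Along this subsequence put $P=\limsup_nP_n$. This function is bounded and measurable.

**Step 3: the deformation.** Put $y(0)=y_0$, and fix $t>0$. The state $q_n(t)$ is stable at a time within $T/n$ of $t$. Its energies at these two times differ by at most $MT/n$.

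By Lemma 2, every subsequence of $q_n(t)$ therefore has a further subsequence converging weakly to some $(\eta,z(t))$ that is stable at $t$, with convergence of energy and power. Stability implies that $\eta$ minimizes $E(t,\cdot,z(t))$. So the limit energy does not depend on the subsequence.

Define $y(t)$ to be such an $\eta$, obtained from a subsequence along which $P_n(t)\to P(t)$. Then
$$(t,q(t))\in\mathcal S,\qquad\partial_tE(t,q(t))=P(t),\qquad E(t,q_n(t))\to E(t,q(t)),$$
and the last convergence holds along the *whole* sequence of Step 2. This proves (1), (2), the boundedness of $q$ and the claim about the power. Injectivity is Lemma 1(a).

Finally, let $n\to\infty$ in (7). Both energies converge. The dissipation is lower semicontinuous under pointwise convergence, being a supremum of lower semicontinuous finite sums. Fatou's lemma gives $\limsup\int_a^bP_n\le\int_a^bP$. This proves (3). ∎

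## 4. Supplement: the alternating scheme

The solution above is globally stable for $t>0$. For modelling, [1] prefers alternating minimization, which can delay jumps. The theorem makes no claim about the scheme, but the same method handles this one without regularization.

**Proposition.** *Assume (H1)–(H3), strict convexity of $W(F,\cdot)$, (L1) and (P), as in [1]. The construction of Section 3 gives a separately global solution also with the updates*
$$y^k\in\operatorname{argmin}E(t_k,\cdot,z^{k-1}),\qquad z^k\in\operatorname{argmin}\big[E(t_k,y^k,\cdot)+R(\cdot-z^{k-1})\big].$$

*Proof.* Inequalities (6) and (7) still hold, and each iterate satisfies the inequality in (2) at time $t_k$. By (P) and Gronwall's lemma, the iterates have uniformly bounded energy. Consider a sequence of iterates $(y_n,z_n)\rightharpoonup(y,z)$ at times $\tau_n\to t$, with preceding damage fields $z_n'\rightharpoonup z'$.

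Test (2) with (5), taking $\tilde z=z$. The dissipation and the difference of the $\gamma W$ terms tend to zero. By (L1),
$$\limsup\int\phi((\nabla y_n)^{-\top}\nabla z_n)\le\int\phi((\nabla y)^{-\top}\nabla z).$$
The proof of Lemma 1(c), (d), applied to this term alone, gives $z_n\to z$. Likewise $z_n'\to z'$, because each $z_n'$ is $z_0$ or comes from an iterate.

Now pass to the limit in the minimality of $y_n$, as in Lemma 2. We find that $y$ minimizes $E(t,\cdot,z')$ and that $y_n\to y$. So the iterates form a strongly precompact set, and their powers are bounded. Their limits satisfy (2), again by (5).

In Step 2, arrange also that the monotone functions $\operatorname{Diss}(z_n;[0,\cdot])$ converge pointwise. At every continuity point of their limit, $z'=z$. Step 3 then gives (1) and (3) outside a countable set of times. ∎

## Appendix. Why (H3) and (H4) cannot be dropped

Both examples use $\Omega=(0,1)^3$, $\Gamma_D=\partial\Omega$, $T=2$, $p=\alpha=4$, $s=12$, $\gamma=1$ and $\phi(\xi)=|\xi|^4$. Both satisfy (H1), (H2), (L1), (L2) and (P), and in both $E(t,y,\cdot)$ is convex. Neither has a separately global solution, for any $z_0$.

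In each case we suppose that a solution exists. We consider only times outside its exceptional null set.

### Example A: $R=\|\cdot\|_1$, with $W$ convex but not strictly convex in $G$

**Data.** Let $y_k(x)=x+k^{-2}\sin(2\pi kx_1)e_2$ for $k\ge1$, and let $y_\infty=\mathrm{id}$. These maps lie in $\mathcal Y$ and satisfy $y_k\rightharpoonup y_\infty$. Their mutual $W^{2,4}$-distances exceed $3$. Put $\chi_k(y)=(1-\|y-y_k\|_{2,4})^+$.

Define a convex $C^1$ function $\psi$ by $\psi(1)=0$, with $\psi'=-\frac12$ on $(-\infty,\frac85]$, $\psi'=2$ on $[2,\infty)$, and $\psi'$ affine in between. Then $\psi<0$ exactly on $(1,2)$, and $\psi'>1$ on $(1.9,2)$. Put
$$g_k(\sigma)=2^{-k}\psi(2^k\sigma),\qquad g_\infty=0,\qquad g=\min_{k\le\infty}g_k.$$
The function $g(\sigma)+\sigma/2$ is nondecreasing.

Write $m=\int_\Omega z$, $\sigma=t-1-m$ and $h(t)=2((1-t)^+)^2$. For a large constant $N$, set
$$W=\max\{|F|^4+(\det F)^{-12}+|G|^4,\ N\},$$
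$$\ell=\sum_{k\le\infty}\chi_k(y)\big(N-g_k(\sigma)\big)-\Big(\Big|\int_{\partial\Omega}y\Big|-N\Big)^+-2\|z-m\|_1-h(t)m.$$
Choose $N$ so large that $g_k<N$ on $[-2,1]$, and that at every $y_k$ we have $W=N$ and the boundary term vanishes.

Locally in the strong topology, at most one summand is nonzero. So $\ell$ and $\partial_t\ell$ are strongly continuous. Moreover, $\ell$ is Lipschitz in $(t,z)\in[0,2]\times L^1$, uniformly in $y$.

To check weak upper semicontinuity, pass to a subsequence along which the active index converges in $\mathbb N\cup\{\infty\}$. Then use the weak lower semicontinuity of the norm and the bound $g_k\ge-2^{-k}$. The listed hypotheses follow.

**Nonexistence.** Testing (2) with the constant $m$ shows that $z(t)$ is constant in space. By (1), $y(t)=y_k$ for an index with $g_k(\sigma)=g(\sigma)$. Hence $E=g(\sigma)+hm$.

The value $\sigma(t)$ never lies in an interval $U_k=2^{-k}(1.9,2)$. Indeed, there we would have $y=y_k$, $h=0$, $m<1$ and $g_k'(\sigma)>1$. Increasing $m$ slightly would then violate (2).

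We have $\sigma\le0$ for $t\le1$. If $\sigma$ ever became positive, it would jump over some $U_k$. There would be arbitrarily close times $a<b$ with $\Delta=\sigma(b)-\sigma(a)\ge|U_k|$ and $b>1$. Since $|m(b)-m(a)|\ge\Delta-(b-a)$, inequality (3) would give
$$-\Delta/2+\Delta\le C(b-a),$$
which is impossible. So $\sigma\le0$ throughout.

It follows that $y=\mathrm{id}$, $E=hm$ and $\partial_tE=h'm\le0$. For small $t$ we have $h>1$, so (2) with $\tilde z=0$ gives $m=0$. By (3), $m$ stays zero. Then $\sigma=t-1>0$ for $t>1$, a contradiction. ∎

### Example B: $W$ strictly convex in $G$, with a general extended-valued $R$

**Data.** Put $\Phi(z)=\int|\nabla z|^4$. Choose disjoint balls $B_k\subset\Omega$ and nonzero functions $0\le\varphi_k\in C_c^\infty(B_k)$. Set
$$\varepsilon_k=\int\varphi_k,\qquad\kappa_k=\frac{4\Phi(\varphi_k)}{\varepsilon_k},\qquad\beta_k=1-2\kappa_k,\qquad r_k(v)=\frac1{\varepsilon_k}\int_{B_k}v.$$
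Scale the $\varphi_k$ so that $\sum\|\varphi_k\|_{C^2}\le\frac18$, $\kappa_k\le\frac14$ and $\kappa_k\to0$. Let $w=\sum\varphi_k$ and $K=\{\sum r_k\varphi_k:0\le r_k\le1\}\subset Z$. Define
$$R(v)=2\|v\|_1+\sum_k\varepsilon_k\sup_{j\ge k}r_j(v)+\sup_j r_j(v)^+.$$
The $k$-th summand is at least $\int_{B_k}v$. So $R$ is well defined, convex, 1-homogeneous and lower semicontinuous, with $R\ge\|\cdot\|_1$.

Let $f\in C^1[0,2]$ decrease strictly from $5$ to $-A$ on $[0,1]$, and increase strictly to $\frac32$ on $[1,2]$. Set
$$W=\max\{|F|^4+(\det F)^{-12},10\}+|G|^4,$$
$$-\ell=\|y-\mathrm{id}\|_{C^1}(1+4\Phi(z))+\Lambda\operatorname{dist}_{L^1}(z,K)+f(t)\sum_k\varepsilon_k\beta_kr_k(z).$$
First $A$ and then $\Lambda$ are chosen large. The functional $\Phi$ is convex and continuous, and all other ingredients of $\ell$ are weakly continuous. This gives the listed hypotheses.

**Reduction to $K$.** With $\delta=\|y-\mathrm{id}\|_{C^1}$ we have $|(\nabla y)^{-\top}\nabla z|^4\ge(1-4\delta)|\nabla z|^4$. So (1) forces $y=\mathrm{id}$.

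Let $\Pi z=\sum\min\{r_k(z),1\}\varphi_k$ and $v=\Pi z-z$. The map $\Pi$ is 1-Lipschitz in $L^1$ and fixes $K$, so $\|v\|_1\le2\operatorname{dist}_{L^1}(z,K)$. Also $R(v)\le2\|v\|_1$. Convexity and integration by parts give $\Phi(\Pi z)-\Phi(z)\le C\|v\|_1$. For large $\Lambda$, testing (2) with $\Pi z$ therefore gives $z\in K$.

On $K$, dropping an additive constant,
$$E(t,z)=\sum_k\varepsilon_k\big(\tfrac14\kappa_kr_k^4+f(t)\beta_kr_k\big).$$

**The solution reaches $w$.** For small $t$ we have $f>4$, so (2) with $\tilde z=0$ gives $z=0$. For $z\in K$ put $m=\sup_kr_k$ and
$$V(t,z)=E(t,z)+3\|z\|_1+m\le E(t,z)+R(z).$$
Let $\theta(t)$ be the unique minimizer of $V(t,\theta w)$ over $\theta\in[0,1]$, and let $\mu(t)\le0$ be the minimum value. Then $\mu=0$ for small $t$, and $\mu'=f'\theta\sum\varepsilon_k\beta_k$.

Along the solution, $m\ge\theta$. Otherwise, by convexity, the move $(\theta-m)w$ would change energy plus dissipation by at most $V(t,\theta w)-V(t,mw)<0$, contradicting (2).

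We also have $V(t,z)-\mu(t)\ge\|mw-z\|_1$. If $f\le-10$, raising each $r_k$ to $m$ lowers $V$ by at least this amount. If $f\ge-10$, use $V\ge m-7\|z\|_1\ge m\|w\|_1$.

Apply (3) from a small time $a$. For $a<t\le1$,
$$\|mw-z\|_1\le V-\mu\le\int_a^t|f'|\sum_k\varepsilon_k\beta_k(\theta-r_k)\le C\int_a^t\|mw-z\|_1.$$
Gronwall's lemma gives $z=mw$. For large $A$ we have $\theta=1$ near $t=1$. Hence $z=w$ just before time $1$.

**The solution cannot be continued.** Now let $a$ be such a time just before $1$. For $t>a$, (3) and convexity give
$$\operatorname{Diss}(z;[a,t])\le\sum_k\varepsilon_k\big(1-\kappa_k+(f(t)-1)\beta_k\big)(1-r_k)+C\int_a^t\|z-w\|_1.\tag{8}$$
Let $t_*\in(1,2)$ satisfy $f(t_*)=1$. The left side of (8) is at least $\|z(t)-w\|_1$, so Gronwall's lemma gives $z=w$ on $(a,t_*)$. As $t\downarrow t_*$, (8) gives $\sum\varepsilon_k\kappa_k(1-r_k)\to0$. Thus $z(t)\to w$ in $L^1$.

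For $t>t_*$ we must have
$$\liminf_{k\to\infty}r_k(z(t))=0.\tag{9}$$
Otherwise the move $v=-\eta\sum_{j\ge k}\varphi_j$ is admissible for small $\eta>0$ and large $k$. It costs $R(v)=\|v\|_1$. It lowers the energy by more than that, because $f(t)\beta_j\to f(t)>1$. This contradicts (2).

By (9), $R(z(t)-z(b))\ge2\|z(t)-z(b)\|_1$ for $t_*<b<t$. Letting $b\downarrow t_*$ shows that the left side of (8) is at least $2\|z(t)-w\|_1$. The sum on the right is at most $\frac32\|z(t)-w\|_1$. Gronwall's lemma gives $z(t)=w$, which contradicts (9). ∎
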